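\documentclass{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\limp}{\Rightarrow}
\newcommand{\rew}{\longrightarrow}
\newcommand{\SN}{\mathrm{SN}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frF}{\mathbb{F}}
\newcommand{\frT}{\mathbb{T}}
\newcommand{\frW}{\mathbb{W}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\ttop}{\tilde{\top}}
\newcommand{\tbot}{\tilde{\bot}}
\newcommand{\tand}{\mathbin{\tilde{\wedge}}}
\newcommand{\tor}{\mathbin{\tilde{\vee}}}
\newcommand{\timp}{\mathbin{\tilde{\Rightarrow}}}
\newcommand{\tneg}{\tilde{\neg}}
\newcommand{\tfa}{\tilde{\forall}}
\newcommand{\tex}{\tilde{\exists}}
\newcommand{\den}[1]{\llbracket #1 \rrbracket}
\newcommand{\tup}[1]{\langle #1 \rangle}
\newcommand{\eps}{\mathrel{\varepsilon}}

\title{Elementary Super-consistency characterizes Classical Strong
  Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}
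\institute{}

\begin{document}
\maketitle

\begin{abstract}
Allali and Hermant proved that the classical sequent calculus modulo a
super-consistent rewrite system admits cut elimination. We strengthen
the conclusion to strong normalization of the unrestricted,
non-confluent cut reduction, and we weaken the hypothesis to a
semantic condition that is both necessary and sufficient.

This condition, elementary super-consistency, asks for models in
elementary extensions of certain first-order structures. It is
strictly weaker than super-consistency. We also give a terminating
rewrite system that has a pre-model, so that its intuitionistic proofs
strongly normalize, but that has no classical cut elimination. This
answers negatively Dowek's question whether normalization implies
super-consistency, as well as a question and a conjecture of Allali and
Hermant.
\end{abstract}

\section{Introduction}

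In deduction modulo, a theory is given by rewrite rules instead of
axioms, and the inference rules of predicate logic apply up to the
congruence that these rules generate. The behaviour of cuts then
depends on the theory. Modulo $P \rew P \limp Q$, the sequent
$\vdash Q$ has a proof but no cut-free one. Modulo
$P \rew P \limp P$ cut is admissible, yet some proofs reduce forever
\cite{PNM,AH}. One therefore looks for conditions on the rewrite system
that exclude both phenomena.

Dowek and Werner \cite{PNM} showed that intuitionistic natural
deduction strongly normalizes modulo any system that has a
\emph{pre-model}, that is, a model valued in reducibility candidates.
Dowek \cite{TVA} abstracted this into \emph{super-consistency}, the
existence of a model in every full, ordered and complete
pseudo-Heyting algebra. For the classical sequent calculus, Brunel,
Hermant and Houtmann \cite{BHH} derived cut elimination from a variant
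based on pre-Boolean algebras. Allali and Hermant \cite{AH} then derived
it from super-consistency itself, by means of an $A$-translation.

Their theorem leaves two gaps. Its conclusion is that cut-free proofs
exist, not that classical cut reduction terminates. Its hypothesis is
only known to be sufficient: whether super-consistency is necessary for
termination was left open by Dowek \cite{Conv}, and whether it follows
from the existence of a pre-model is asked in \cite{AH}. The closest
exact criterion that we know of is Cousineau's \cite{Cou}. It concerns
minimal natural deduction, with $\limp$ and $\forall$ only, and uses a
modified notion of candidate.

We close both gaps. We define \emph{frames}, which are first-order
structures in which propositions can be interpreted, and we call a
rewrite system \emph{elementarily super-consistent} if every countable
frame has an elementary extension in which the system has a model.
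Theorem~\ref{thm:main} states that this holds \emph{if and only if} the
classical sequent calculus modulo the system is strongly normalizing,
with no strategy imposed on cut reduction. It is enough to consider one
frame, which is made of untyped proof-terms and does not depend on the
system. Every super-consistent system satisfies the criterion.

Two examples show that the obvious simplifications of this statement are
false. The first one normalizes classically without being
super-consistent. The second one has a pre-model, and a model in every
complete Heyting algebra, but no classical cut elimination. It refutes
the conjecture of \cite{AH} that Heyting algebras suffice.

The sufficiency of the criterion rests on the symmetric candidates of
Barbanera and Berardi \cite{BB}, which were adapted to sequent calculi
by Urban and Bierman \cite{UB} and by Lengrand and Miquel \cite{LM}. We
use them over nonstandard proof-terms, in the spirit of the relative
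normalization proofs of Dowek and Miquel \cite{DM}. The core of the paper
is the converse. We build a model by Henkin's method, and show that an
obstruction to the construction would be a proof with an infinite
reduction.

Section~\ref{sec:defs} fixes the calculus and
Section~\ref{sec:frames} introduces frames. Section~\ref{sec:results}
proves the three implications from which
Section~\ref{sec:main} draws the theorem, before turning to the examples.

\section{Definitions}\label{sec:defs}

\subsection{Rewrite System}

We fix a countable first-order language, with
$\top,\bot,\wedge,\vee,\limp,\forall,\exists$, and write $\neg A$ for
$A\limp\bot$. Its variables are written $\xi,\zeta$ and its terms $s$. As
in \cite{AH}, a \emph{rewrite system} $R$ is an orthogonal set of rules
$P\rew A$, with $P$ atomic and $FV(A)\subseteq FV(P)$.

We use only two properties of the generated congruence $\equiv$. It is
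stable under substitution. By confluence, it is also
\emph{non-confusing}: congruent non-atomic propositions have the same
main connective or quantifier, and congruent immediate subpropositions.
Rules on terms may thus be added as long as confluence is kept. When we
add new constants to the language, $\equiv$ treats them as free
variables.

\subsection{Pseudo-Heyting Algebra and Super-consistency}

\begin{definition}[Pseudo-Heyting algebra \cite{TVA}]
A \emph{full pseudo-Heyting algebra} (pHA) is a pre-ordered set
$(\calB,\leq)$ with a greatest element $\ttop$, a least element $\tbot$,
operations $\tand,\tfa$ (resp.\ $\tor,\tex$) that give a greatest lower
(resp.\ least upper) bound of each pair and of each subset, and an
operation $\timp$ such that $a\leq b\timp c$ iff $a\tand b\leq c$.

It is \emph{ordered and complete} if it also carries a complete lattice
order $\sqsubseteq$, contained in $\leq$, for which $\ttop$ is maximal,
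$\timp$ is antitone on the left and monotone on the right, and the other
operations are monotone.\footnote{For quantifiers we read this
pointwise: if $a_i\sqsubseteq b_i$ for all $i$, then
$\tfa\{a_i\}_i\sqsubseteq\tfa\{b_i\}_i$, and likewise for $\tex$. The
one-sided comparison of sets printed in \cite{TVA,AH} suits only $\tex$.
For $\tfa$ it would give $\tfa\emptyset\sqsubseteq\tfa\{\tbot\}$ and
exclude the two-element Boolean algebra, which is ordered in \cite{TVA}.
One may also require the one-sided condition for $\tex$ and its dual for
$\tfa$, since the algebras of Proposition~\ref{prop:sc} satisfy both.}
\end{definition}

If $\leq$ relates all pairs of elements, the laws involving $\leq$ hold
whatever the operations are.

A \emph{$\calB$-valued structure} interprets function symbols on a
non-empty set $M$, and predicate symbols by maps $M^n\to\calB$. The
denotation $\den{A}_\sigma$ under an assignment $\sigma$ is computed with
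the operations of $\calB$, a quantifier being applied to the set of
values that its body takes. The structure is a \emph{model} of $R$ if
congruent propositions always have equal denotations. This makes sense
for any set $\calB$ equipped with the seven operations.

\begin{definition}[Super-consistency \cite{TVA}]
$R$ is \emph{super-consistent} if it has a $\calB$-valued model for every
full, ordered and complete pHA $\calB$.
\end{definition}

\subsection{Classical Sequent Calculus Modulo}

The calculus is that of \cite[Fig.~1]{AH}. It is Gentzen's LK with
weakening and contraction, in which $\wedge$-l and $\vee$-r have both
components in their premiss, and every rule applies modulo $\equiv$. We
write its proofs with the symmetric terms of \cite{BB,LM}.

A \emph{signed proposition} $S$ is $+A$ or $-A$, and $\bar S$ is the same
proposition with the other sign. The following signed propositions are
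\emph{positive}. Each has \emph{instances}, which are lists of a fixed
length $n\leq2$.
\[
\begin{array}{l@{\ :\ }l@{\qquad}l@{\ :\ }l}
+\top,\ -\bot & () & +(A\wedge B) & (+A,+B)\\
+\exists\xi A & (+A[s/\xi])\text{ for any }s & -(A\vee B) & (-A,-B)\\
-\forall\xi A & (-A[s/\xi])\text{ for any }s & -(A\limp B) & (+A,-B)
\end{array}
\]
Their opposites are \emph{negative}, and signed atoms are neither. An
instance is \emph{generic} if $s$, when present, is a fresh variable. By
non-confusion, a positive $S$ is not congruent to a negative one, and
congruent positive ones have the same instances up to $\equiv$.

\emph{Proof-terms} and \emph{commands} are given by
\[
t,u ::= x \mid \mu x.c \mid \tup{} \mid \tup{t} \mid \tup{t_1,t_2}
 \mid \lambda x.c \mid \lambda x_1x_2.c
 \qquad\qquad c ::= t*u ,
\]
up to renaming of bound variables and up to $t*u=u*t$. First-order
witnesses are omitted, since they have no effect on reduction. The typing
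rules are in Fig.~\ref{fig:typing}. A context $\Theta$ stands for the
sequent that has $A$ on the left for each $x:+A$ in $\Theta$, and $B$ on
the right for each $y:-B$.

\begin{figure}[t]
\[
\frac{x:S\in\Theta}{\Theta\vdash x:S}\qquad
\frac{\Theta\vdash t:S\quad \Theta\vdash u:\bar S}{\Theta\vdash t*u}\qquad
\frac{\Theta,x:\bar S\vdash c}{\Theta\vdash\mu x.c:S}\qquad
\frac{\Theta\vdash t:S\quad S\equiv S'}{\Theta\vdash t:S'}
\]
\[
\frac{\Theta\vdash t_1:S_1\ \cdots\ \Theta\vdash t_n:S_n}
     {\Theta\vdash\tup{t_1,\dots,t_n}:S}\qquad
\frac{\Theta,x_1:S_1,\dots,x_n:S_n\vdash c}
     {\Theta\vdash\lambda x_1\dots x_n.c:\bar S}
\]
\caption{Typing. In the last two rules $(S_1,\dots,S_n)$ is an instance
of the positive $S$. In the last one it is generic and $n\geq1$.}
\label{fig:typing}
\end{figure}

\begin{definition}[Cut reduction]
Define a set of commands $t\cdot u$ by
\begin{align*}
(\mu x.c)\cdot u &= \{c[u/x]\},\\
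(\lambda x.c)\cdot\tup{u} &= \{u*\mu x.c\},\\
(\lambda x_1x_2.c)\cdot\tup{u_1,u_2} &=
 \{u_1*\mu x_1.(u_2*\mu x_2.c),\ u_2*\mu x_2.(u_1*\mu x_1.c)\},
\end{align*}
and $t\cdot u=\emptyset$ otherwise. A \emph{root step} rewrites $t*u$ to
any element of $t\cdot u\cup u\cdot t$. Reduction is the closure of root
steps under all contexts, and $\SN$ is the set of proof-terms and
commands that have no infinite reduction. The calculus modulo $R$ is
\emph{strongly normalizing} if every typable command is in $\SN$.
\end{definition}

The first clause moves a cut into either premiss, and the other two
reduce principal cuts. No priority is given to either side. In
particular, for $x$ fresh, the \emph{sum}
\[
c_1+c_2=(\mu x.c_1)*(\mu x.c_2)
\]
reduces at the root both to $c_1$ and to $c_2$; this is Lafont's example
of non-confluence. The sum is typable in any context in which $c_1$ and
$c_2$ are.

\begin{lemma}\label{lem:cutfree}
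If the calculus modulo $R$ is strongly normalizing, every provable
sequent has a cut-free proof.
\end{lemma}
\begin{proof}
A proof translates to a command typed in the context of its conclusion.
An axiom gives $x*y$ and a cut gives $(\mu y.c_1)*(\mu x.c_2)$. If $z$
names the principal proposition, the rules $\wedge$-l, $\vee$-r,
$\limp$-r, $\exists$-l and $\forall$-r give $z*\lambda\vec x.c$, and the
other logical rules give $z*\tup{\mu x_1.c_1,\dots,\mu x_n.c_n}$.
Contraction identifies two variables, and weakening changes nothing.

Typing is stable under substitution of first-order terms and of typed
proof-terms. With non-confusion, it follows that reduction preserves
typing. So the sequent has a normal command.

We show by induction on typing that a normal $\Theta\vdash c$ gives a
cut-free proof of $\Theta$, and that a normal $\Theta\vdash t:S$ gives one
of $\Theta,z:\bar S$. A variable gives an axiom, tuples and
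$\lambda$-abstractions give logical rules, and the case of $\mu$ is the
induction hypothesis. Conversion is a weakening followed by a
contraction. In a normal typed $t*u$, neither side is a
$\mu$-abstraction. If neither were a variable, they would be a tuple and
a $\lambda$-abstraction of the same arity, by non-confusion, and would
form a redex. So one side is a variable, and we apply a contraction to
the proof given by the other side. \qed
\end{proof}

\begin{lemma}\label{lem:root}
If $t,u\in\SN$ and $t\cdot u\cup u\cdot t\subseteq\SN$, then
$t*u\in\SN$.
\end{lemma}
\begin{proof}
Reduction is finitely branching, so we may argue by induction on the sum
of the maximal reduction lengths of $t$ and $u$. Root steps lead into
$\SN$. Up to symmetry, any other step leads to $t'*u$ with $t\to t'$. Then
$t'$ has the same outer constructor as $t$, and each element of
$t'\cdot u\cup u\cdot t'$ is reached in zero or more steps from an element
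of $t\cdot u\cup u\cdot t$. The induction hypothesis applies to $t'*u$.
\qed
\end{proof}

\section{Frames}\label{sec:frames}

\subsection{Models in a Frame}

\begin{definition}[Frame]
A \emph{frame} $\frF$ is a first-order structure, in a countable
language, whose relations include two disjoint subsets $D$ (\emph{data})
and $K$ (\emph{tests}) of its domain $F$, and relations
\[
\rho_1\subseteq D\times F,\qquad \rho_2\subseteq D\times F^2,\qquad
{\rhd}\subseteq F\times K .
\]
We put $\rho_0=D$ and read $b\rhd a$ as ``$b$ attacks $a$''. For subsets
of $F$ we write
\begin{align*}
X^\circ &= \{a\in K\mid \text{no $b\in X$ attacks $a$}\},\\
\rho(X_1,\dots,X_n) &= \{a\mid \rho_n(a,a_1,\dots,a_n)
  \text{ for some } a_1\in X_1,\dots,a_n\in X_n\}.
\end{align*}
\end{definition}

\begin{definition}[Model in a frame]
A \emph{model of $R$ in $\frF$} assigns a set $|S|\subseteq D\cup K$ to
each signed proposition $S$, over the language of $R$ possibly enlarged
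by new constants, so that:
\begin{description}
\item[(M1)] if $S\equiv S'$ then $|S|=|S'|$;
\item[(M2)] $|S|\cap K=|\bar S|^\circ$;
\item[(M3)] if $S$ is positive, $|S|\cap D$ is the union of the sets
$\rho(|S_1|,\dots,|S_n|)$ over the instances of $S$; if $S$ is negative,
$|S|\cap D=\emptyset$.
\end{description}
\end{definition}

The sets $|S|$ need not be definable in $\frF$. Note that an elementary
extension of a frame is again a frame.

\begin{definition}[Elementary super-consistency]
$R$ is \emph{elementarily super-consistent} if every countable frame has
an elementary extension in which $R$ has a model.
\end{definition}

\subsection{The Frame of Proof-terms}

The domain of the frame $\frT$ is the set of all untyped proof-terms and
commands. Its language names all the relations and functions that are
arithmetically definable under an effective coding. These include the
constructors, substitution, reduction and, by K\"onig's lemma, $\SN$. We
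take:
\begin{itemize}
\item for $D$ the tuples in $\SN$, and for $K$ the other proof-terms in
$\SN$;
\item $\rho_n(a,a_1,\dots,a_n)$ iff $a\in D$ and $a=\tup{a_1,\dots,a_n}$,
for $n=1,2$;
\item $b\rhd a$ iff $a\in K$, $b$ is a proof-term and
$a\cdot b\not\subseteq\SN$.
\end{itemize}
This frame is countable and independent of $R$. Its elementary extensions
consist of the proof-terms and commands coded in models of true
arithmetic. In $\frT$, conditions (M2) and (M3) are a form of the
fixed-point equations of symmetric candidates \cite{BB,LM}.

\section{Results}\label{sec:results}

\subsection{From Super-consistency to Frames}

Fix a frame $\frF$. A pair $(X,Y)$ of subsets of $D\cup K$ is
\emph{balanced} if $X\cap K=Y^\circ$ and $Y\cap K=X^\circ$. Its \emph{data
part} is $(X\cap D,Y\cap D)$. Operations on balanced pairs are
\emph{correct} if they return balanced pairs with the following data
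parts, where the unions range over $(X,Y)\in\calX$.
\[
\begin{array}{l@{\ :\ }l@{\qquad}l@{\ :\ }l}
\ttop & (D,\emptyset) & (X,Y)\tand(X',Y') & (\rho(X,X'),\emptyset)\\
\tbot & (\emptyset,D) & (X,Y)\tor(X',Y') & (\emptyset,\rho(Y,Y'))\\
\tex\calX & (\bigcup\rho(X),\emptyset) &
  (X,Y)\timp(X',Y') & (\emptyset,\rho(X,Y'))\\
\tfa\calX & (\emptyset,\bigcup\rho(Y))
\end{array}
\]

\begin{lemma}\label{lem:correct}
If $R$ has a model valued in the balanced pairs, for some choice of
correct operations, then $R$ has a model in $\frF$.
\end{lemma}
\begin{proof}
Add a constant for each element of the domain, fix an assignment
$\sigma$, and put $(|{+A}|,|{-A}|)=\den{A}_\sigma$. Then (M1) holds
because we have a model, and (M2) because denotations are balanced. Every
element of the domain is denoted by a term, so the table gives (M3). \qed
\end{proof}

\begin{proposition}\label{prop:sc}
For some choice of correct operations, the balanced pairs form a full,
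ordered and complete pHA. Hence a super-consistent system has a model in
every frame.
\end{proposition}
\begin{proof}
Order pairs of subsets of $D\cup K$ by $(X,Y)\sqsubseteq(X',Y')$ iff
$X\subseteq X'$ and $Y\supseteq Y'$. The balanced pairs are the fixed
points of the monotone map
\[
(X,Y)\mapsto((X\cap D)\cup Y^\circ,\ (Y\cap D)\cup X^\circ),
\]
so they form a complete lattice by Tarski's theorem. For
$U,V\subseteq D$, let $\lceil U,V\rceil$ be the least fixed point of the
monotone map $(X,Y)\mapsto(U\cup Y^\circ,V\cup X^\circ)$. It is balanced,
has data part $(U,V)$, and is monotone in $(U,V)$ for $\sqsubseteq$.

Let $\ttop$ and $\tbot$ be the greatest and the least balanced pairs.
Comparing them with $\lceil D,\emptyset\rceil$ and
$\lceil\emptyset,D\rceil$ shows that their data parts are correct. Let
every other operation return $\lceil U,V\rceil$, where $(U,V)$ is given by
the table. Since $\rho$ is monotone for inclusion, these operations have
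the required variance. Finally let $\leq$ relate all pairs. The last
claim follows from Lemma~\ref{lem:correct}. \qed
\end{proof}

\subsection{From Models to Normalization}

\begin{proposition}\label{prop:sound}
If $R$ has a model in an elementary extension $\frW$ of $\frT$, then the
calculus modulo $R$ is strongly normalizing.
\end{proposition}
\begin{proof}
We work in $\frW$, so that proof-terms may be nonstandard and $\SN$
denotes the interpretation of this predicate in $\frW$. All first-order
properties of $\frT$ remain true, in particular the laws of renaming and
substitution, and Lemma~\ref{lem:root}. Induction in $\frW$ is not
available for statements about the sets $|S|$, and we shall not use it.
We first establish five facts.

\smallskip\noindent
(a) \emph{Every variable is in every $|S|$.} It is a test that nothing
attacks.

\smallskip\noindent
(b) \emph{If $t\in|S|$ and $u\in|\bar S|$ then $t*u\in\SN$.} Both $t$ and
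$u$ are in $\SN$. If $t\cdot u\neq\emptyset$ then $t\in K$, so
$t\cdot u\subseteq\SN$ by (M2). The same holds for $u\cdot t$, and
Lemma~\ref{lem:root} applies.

\smallskip\noindent
(c) \emph{If $c[u/x]\in\SN$ for all $u\in|\bar S|$, then
$\mu x.c\in|S|$.} By (a) we have $c\in\SN$, so $\mu x.c\in K$, and (M2)
applies.

\smallskip\noindent
(d) \emph{If $(S_1,\dots,S_n)$ is an instance of $S$ and $t_i\in|S_i|$,
then $\tup{t_1,\dots,t_n}\in|S|$.} The tuple is in $\SN$, hence in $D$,
and (M3) applies.

\smallskip\noindent
(e) \emph{Let $S$ be positive with instances of length $n\geq1$. If
$c[\vec u/\vec x]\in\SN$ for every instance and all $u_i\in|S_i|$, then
$\lambda\vec x.c\in|\bar S|$.} By (a), $\lambda\vec x.c\in K$. An attacker
in $|S|$ would be an $n$-tuple. By (M3) it would be $\tup{\vec u}$ with
$u_i\in|S_i|$ for some instance. If $n=1$, then $\mu x_1.c\in|\bar S_1|$
by (c), so $u_1*\mu x_1.c\in\SN$ by (b). If $n=2$, the same argument gives
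$u_2*\mu x_2.c[v/x_1]\in\SN$ for every $v\in|S_1|$. Hence
$\mu x_1.(u_2*\mu x_2.c)\in|\bar S_1|$ by (c), and
$u_1*\mu x_1.(u_2*\mu x_2.c)\in\SN$ by (b). The other order is symmetric.
So there is no attacker in $|S|$.

\smallskip
Now consider a standard typing derivation with context
$y_1:T_1,\dots,y_m:T_m$. We claim that, for every first-order
substitution $\theta$ and all $v_j\in|T_j\theta|$, a conclusion $t:S$
satisfies $t[\vec v/\vec y]\in|S\theta|$, and a conclusion $c$ satisfies
$c[\vec v/\vec y]\in\SN$. This follows by induction on the derivation,
which is finite. The variable rule is immediate, conversion uses (M1),
and the other four rules use (b)--(e). For a $\lambda$-abstraction with
fresh variable $\xi$, the instance of $S\theta$ given by $s$ is handled by
applying the induction hypothesis to $\theta$ modified to send $\xi$ to
$s$.

By (a) we may take $v_j=y_j$. Every typable command thus satisfies $\SN$
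in $\frW$, and therefore in $\frT$. \qed
\end{proof}

\subsection{From Normalization to Models}

We fix a countable frame $\frF$. A \emph{literal} $\ell$ is an expression
$[a\in S]$ or $[a\notin S]$, with $a\in F$, and $\bar\ell$ is the opposite
literal. We regard proof-terms as arguments for literals, through an
auxiliary type system in which $S$ is taken up to $\equiv$. Its contexts
$\Lambda$ are finite lists of declarations $x:\ell$.

\begin{definition}[Auxiliary typing]
The judgements $\Lambda\Vdash t:\ell$ and $\Lambda\Vdash c$ are generated
inductively by the first three rules of Fig.~\ref{fig:typing}, with
literals in place of signed propositions, and by the following rules.
\begin{enumerate}
\item $\Lambda\Vdash\tup{t_1,\dots,t_n}:[a\in S]$, if $S$ has an instance
$(S_1,\dots,S_n)$ such that, for some $\vec a$ with $\rho_n(a,\vec a)$, we
have $\Lambda\Vdash t_i:[a_i\in S_i]$ for all $i$.
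\item $\Lambda\Vdash\lambda x_1\dots x_n.c:[a\notin S]$, if $a\in D$, $S$
is positive with instances of length $n\geq1$, and
$\Lambda,x_1:[a_1\in S_1],\dots,x_n:[a_n\in S_n]\Vdash c$ for every
instance and every $\vec a$ with $\rho_n(a,\vec a)$.
\item $\Lambda\Vdash t:[a\notin S]$, if $\Lambda\Vdash t:[b\in\bar S]$ for
some $b\rhd a$.
\item $\Lambda\Vdash\mu x.c:[a\in S]$, if $a\in K$ and
$\Lambda,x:[b\in\bar S]\Vdash c$ for every $b\rhd a$.
\item $\Lambda\Vdash t:[a\notin S]$ for every $t$, if $a\notin D\cup K$, or
if $a\in D$ and $S$ is negative.
\item $\Lambda\Vdash c_1+c_2$, if $\Lambda\Vdash c_1$ or
$\Lambda\Vdash c_2$.
\end{enumerate}
\end{definition}

Rules 2 and 4 may have infinitely many premisses, but these all concern
the same command. Subterms that no premiss examines are arbitrary, and
may contain undeclared variables. By induction on derivations, weakening
is admissible, and so is substitution: if $\Lambda,x:\ell\Vdash c$ and
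$\Lambda\Vdash u:\ell$ then $\Lambda\Vdash c[u/x]$, and likewise for
proof-terms.

\begin{lemma}\label{lem:loop}
If $\emptyset\Vdash c$, an infinite sequence of root steps starts from
$c$.
\end{lemma}
\begin{proof}
We show that one or more root steps lead to a command $c'$ with
$\emptyset\Vdash c'$. This is clear if the last rule is 6. Otherwise
$c=t*u$, with $\emptyset\Vdash t:[a\in S]$ and
$\emptyset\Vdash u:[a\notin S]$. Neither derivation ends with the variable
rule. If one of them ends with the $\mu$-rule of Fig.~\ref{fig:typing}, we
contract that $\mu$-abstraction and use substitution. Two cases remain.

If $t=\tup{\vec t\,}$ comes from rule 1, then $a\in D$ and $S$ is positive.
This excludes rules 3 and 5, so $u=\lambda\vec x.c_0$ comes from rule 2,
with the same arity. Root steps lead to $c_0[\vec t/\vec x]$. We conclude
by substitution in the premiss of rule 2 that corresponds to the instance
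and the points used for $t$.

If $t=\mu x.c_0$ comes from rule 4, then $a\in K$, so the derivation for
$u$ ends with rule 3. Thus $\emptyset\Vdash u:[b\in\bar S]$ for some
$b\rhd a$. A root step leads to $c_0[u/x]$, and we substitute in the
premiss for $b$. \qed
\end{proof}

We now let variables $w$ of the language of $\frF$ stand for points. A
\emph{condition} is a pair $(\varphi,\Lambda)$, where $\varphi$ is a
formula of that language with parameters in $F$, and $\Lambda$ is a
context whose literals have variables in place of points. We say that
$\varphi$ \emph{entails} $\psi$ if every assignment in $\frF$ that
satisfies $\varphi$ satisfies $\psi$.

Let $\Lambda^\tau$ be the ordinary typing context obtained by replacing
$[w\in S]$ with $S$ and $[w\notin S]$ with $\bar S$, and by adding a
reserved variable $z:-\top$. The command $d=z*\tup{}$ is typable in every
$\Lambda^\tau$.

\begin{definition}[Refutation]
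A command $c$ \emph{refutes} $(\varphi,\Lambda)$ if:
\begin{itemize}
\item $\Lambda^\tau\vdash c$ modulo $R$, and
\item $\Lambda\nu\theta\Vdash c$, for every assignment $\nu$ in $\frF$ that
satisfies $\varphi$ and every first-order substitution $\theta$ in the
language of $R$.
\end{itemize}
A condition is \emph{consistent} if no command refutes it.
\end{definition}

\begin{lemma}\label{lem:exclude}
If $(\varphi,\Lambda)$ is consistent, then $\varphi$ is satisfiable in
$\frF$ and none of the following occurs.
\begin{description}
\item[(C1)] $\Lambda$ contains $x:[w\in S]$ and $y:[w'\notin S']$, with
$S\equiv S'$, and $\varphi$ entails $w=w'$.
\item[(C2)] $\Lambda$ contains $x:[w\in S]$ and $y:[w'\in\bar S]$, and
$\varphi$ entails $w'\rhd w$.
\item[(C3)] $\Lambda$ contains $x:[w\notin S]$ and all the
$y_i:[w_i\in S_i]$ for an instance $(S_1,\dots,S_n)$ of $S$, and $\varphi$
entails $\rho_n(w,\vec w)$.
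\item[(C4)] $\Lambda$ contains $x:[w\in S]$, and either $\varphi$ entails
$w\notin D\cup K$, or $S$ is negative and $\varphi$ entails $w\in D$.
\end{description}
\end{lemma}
\begin{proof}
If $\varphi$ is unsatisfiable, $d$ is a refutation. In case (C1), $x*y$ is
one. In case (C2), $x*y$ is one by rule 3. In case (C3), $x*\tup{\vec y}$
is one by rule 1. In case (C4), $x*\mu y.d$ is one by rule 5. Each of these
commands is typable in $\Lambda^\tau$. The substitution $\theta$ causes no
difficulty, because it preserves congruence, positivity, negativity and
instances. \qed
\end{proof}

\begin{lemma}\label{lem:extend}
Let $(\varphi,\Lambda)$ be consistent. Below, $w'$ and the $w_i$ are fresh.
\begin{description}
\item[(E1)] For every $\psi$, one of $(\varphi\wedge\psi,\Lambda)$ and
$(\varphi\wedge\neg\psi,\Lambda)$ is consistent.
\item[(E2)] For every $\psi$,
$(\varphi\wedge((\exists w\,\psi)\limp\psi[w'/w]),\Lambda)$ is consistent.
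\item[(E3)] For all $w$ and $S$, one of $[w\in S]$ and $[w\notin S]$ can be
added consistently to $\Lambda$.
\item[(E4)] Suppose that $\Lambda$ contains $x:[w\in S]$, that $\varphi$
entails $w\in D$, and that $(S_1,\dots,S_n)$ is a generic instance of $S$
with $n\geq1$. Then we can consistently add $\rho_n(w,\vec w)$ to $\varphi$
and all the $y_i:[w_i\in S_i]$ to $\Lambda$.
\item[(E5)] Suppose that $\Lambda$ contains $x:[w\notin S]$ and that
$\varphi$ entails $w\in K$. Then we can consistently add $w'\rhd w$ to
$\varphi$ and $y:[w'\in\bar S]$ to $\Lambda$.
\end{description}
\end{lemma}
\begin{proof}
In each case we turn refutations of the extensions into a refutation of
$(\varphi,\Lambda)$.

For (E1), two refutations $c_1$ and $c_2$ give $c_1+c_2$, by rule 6. For
(E2) the same command works, since every $\nu$ that satisfies $\varphi$ can
be changed at $w'$ so as to satisfy the new conjunct. For (E3),
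refutations $c_1$ using $x:[w\in S]$ and $c_2$ using $y:[w\notin S]$ give
$(\mu x.c_1)*(\mu y.c_2)$.

For (E4), a refutation $c$ gives $x*\lambda\vec y.c$. This command is
typable because the instance is generic. Let $\nu$ satisfy $\varphi$ and
let $\theta$ be given. Each $\vec a$ with $\rho_n(\nu(w),\vec a)$ is
obtained by changing $\nu$ at $\vec w$. Each instance of $S\theta$ is
obtained by changing $\theta$ at the fresh first-order variable, if there
is one. These changes do not affect $\Lambda\nu\theta$, so all the
premisses of rule 2 hold.

For (E5), a refutation $c$ gives $x*\mu y.c$. Here $y$ has type $\bar S$,
so $\mu y.c$ has type $S$, while $x$ has type $\bar S$. The premisses of
rule 4 are obtained by changing $\nu$ at $w'$. \qed
\end{proof}

\begin{proposition}\label{prop:complete}
If no command typable modulo $R$ has an infinite sequence of root steps,
then $R$ is elementarily super-consistent.
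\end{proposition}
\begin{proof}
Let $\frF$ be a countable frame. By Lemma~\ref{lem:loop}, the condition
$(\top,\emptyset)$ is consistent. There are countably many formulas and
literals, and an extension of Lemma~\ref{lem:extend} that applies to a
condition still applies after further extensions. So there is an
increasing sequence of consistent conditions $(\varphi_k,\Lambda_k)$ in
which every case of (E1)--(E5) that becomes applicable is eventually
treated.

Let $\Phi$ be the set of formulas entailed by some $\varphi_k$. It is
finitely satisfiable in $\frF$, complete by (E1), and has witnesses by
(E2). It contains every sentence with parameters that is true in $\frF$.
Henkin's construction \cite[Sect.~2.1]{CK} therefore gives an elementary
extension $\frW$ of $\frF$. Its points are the classes $\hat w$ of
variables modulo the equations in $\Phi$, and it satisfies $\Phi$. Put
\[
|S|=\{\hat w\mid [w\in S]\text{ occurs in some }\Lambda_k\}.
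\]

Any finitely many literals of the sequence and formulas of $\Phi$ are
available together at some stage, so Lemma~\ref{lem:exclude} applies to
them. By (E3) and (C1), condition (M1) holds, and $\hat w\notin|S|$ iff
$[w\notin S]$ occurs in some $\Lambda_k$. By (C4), $|S|\subseteq D\cup K$,
and $|S|\cap D=\emptyset$ for negative $S$.

By (C2), a test in $|S|$ has no attacker in $|\bar S|$. By (E5), a test
outside $|S|$ has one. This is (M2).

Let $S$ be positive. By (C3), $\rho(|S_1|,\dots,|S_n|)\subseteq|S|$ for
every instance. Conversely, each point of $|S|\cap D$ belongs to one of
these sets, by (E4) if $n\geq1$ and because $\rho_0=D$ if $n=0$. This
completes (M3), and $R$ has a model in $\frW$. \qed
\end{proof}

\section{Super-consistency and Classical Sequent Calculus}\label{sec:main}

\subsection{Strong Normalization in Classical Sequent Calculus Modulo}

\begin{theorem}\label{thm:main}
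For a rewrite system $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is elementarily super-consistent.
\item $R$ has a model in some elementary extension of the frame $\frT$.
\item The classical sequent calculus modulo $R$ is strongly normalizing.
\item No command typable modulo $R$ has an infinite sequence of root
steps.
\end{enumerate}
These conditions hold if $R$ is super-consistent, and they imply that the
classical sequent calculus modulo $R$ has the cut elimination property.
\end{theorem}
\begin{proof}
The implications $1\Rightarrow2$ and $3\Rightarrow4$ are immediate.
Proposition~\ref{prop:sound} gives $2\Rightarrow3$, and
Proposition~\ref{prop:complete} gives $4\Rightarrow1$. A super-consistent
system satisfies 1 by Proposition~\ref{prop:sc}. Cut elimination follows
from 3 by Lemma~\ref{lem:cutfree}. \qed
\end{proof}

\subsection{Super-consistency is not Necessary}

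The next example shows that the hypothesis of \cite{AH} has been strictly
weakened, and that elementary extensions cannot be dropped from
condition~1.

\begin{theorem}\label{thm:chain}
Let $R_1$ consist of the rule
$P(\xi)\rew P(f(\xi))\limp P(f(\xi))$. The classical sequent calculus
modulo $R_1$ is strongly normalizing. However, there is a countable frame
in which $R_1$ has no model, so $R_1$ is not super-consistent.
\end{theorem}
\begin{proof}
Let $\frF$ be a countable frame. In the algebra of
Proposition~\ref{prop:sc}, put $q_0=\ttop$ and $q_{j+1}=q_j\timp q_j$. Let
$\frW$ be the ultrapower of $\frF$ by a non-principal ultrafilter on
$\Nat$. For $n\in\Nat$, let $p_n=(X_n,Y_n)$ be the ultraproduct over
$j\geq n$ of the pairs $q_{j-n}$.

By {\L}o\'s's theorem \cite[Sect.~4.1]{CK}, $p_n$ is balanced in $\frW$ and
has data part $(\emptyset,\rho(X_{n+1},Y_{n+1}))$. Moreover
$p_{n+1}=p_{m+1}$ implies $p_n=p_m$. We may thus take correct operations
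on $\frW$ and redefine $p_{n+1}\timp p_{n+1}$ to be $p_n$, and they remain
correct. Interpreting $f$ as the successor on $\Nat$ and $P$ as
$n\mapsto p_n$ gives a model of $R_1$. By Lemma~\ref{lem:correct}, $R_1$ is
elementarily super-consistent, and Theorem~\ref{thm:main} applies.

Now consider the frame with $D=\Nat$ and
$K=\{k_m\mid m\in\Nat\cup\{\infty\}\}$, in which the attackers of $k_m$ are
the integers smaller than $m$, $\rho_1$ is empty, and
\[
\rho_2=\{(m+1,k_m,m)\mid m\in\Nat\}\cup\{(0,k_\infty,k_0)\}.
\]
Suppose that $R_1$ has a model in it, and let
$V_n=|{-P(f^n(\xi))}|\cap D$. By (M2), $k_0$ is in every $|S|$, and
$k_m\in|{+P(f^n(\xi))}|$ iff $V_n$ has no element smaller than $m$. By (M1)
and (M3), $V_n=\{0\}$ if $V_{n+1}$ is empty, and
$V_n=\{1+\min V_{n+1}\}$ otherwise. So every $V_n$ is a singleton
$\{v_n\}$, and $v_n=v_{n+1}+1$ for all $n$, which is impossible. The last
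claim follows from Proposition~\ref{prop:sc}. \qed
\end{proof}

\subsection{Intuitionistic Normalization is not Sufficient}

Since super-consistency implies the existence of a pre-model, one may hope
to derive classical cut elimination from the latter. Let $\varepsilon$ be a
binary predicate symbol, $r$ a constant and $Q$ a propositional symbol.
Let $R_2$ consist of the rule
\[
r\eps r\ \rew\ Q\wedge\exists\xi\,
\bigl(\forall\zeta\,(\zeta\eps\xi\vee\neg\,\zeta\eps r)
 \wedge\neg\, r\eps\xi\bigr).
\]
It is modelled on the terminating variants of Russell's paradox in
\cite{PNM,Her}. The difference is that the inclusion of $r$ in $\xi$ is
written with a disjunction, so that its reflexivity is an instance of
excluded middle.

We recall what we need from \cite{PNM}, see also \cite[Sect.~2.2]{DM}.
Reducibility candidates are sets of strongly normalizing natural deduction
proof-terms. For inclusion, there is a least candidate $\mathbf0$ and a
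greatest candidate $\mathbf1$. The operation $\tand$ is monotone and
negation $\tneg$ is antitone. The candidate $X\tor Y$ consists of the
strongly normalizing proof-terms such that $\pi\in X$ for every reduct of
the form $i(\pi)$, and $\pi\in Y$ for every reduct of the form $j(\pi)$.
Hence, for non-empty families,
\begin{equation}\label{eq:dist}
\textstyle\bigcap_v(X_v\tor Y_v)=(\bigcap_vX_v)\tor(\bigcap_vY_v).
\end{equation}
The denotation of $\forall\xi A$ depends only on the intersection of the
values of $A$, and that of $\exists\xi A$ only on their union. A pre-model
is a model valued in candidates. If one exists, intuitionistic natural
deduction modulo the system is strongly normalizing.

\begin{theorem}\label{thm:russell}
The system $R_2$ is confluent and terminating. It has a pre-model, and a
model in every complete Heyting algebra. However, the classical sequent
calculus modulo $R_2$ does not have the cut elimination property, so $R_2$
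is not super-consistent.
\end{theorem}
\begin{proof}
The system is orthogonal, and each step removes an occurrence of $r\eps r$
without creating one. In a complete Heyting algebra, interpreting all
atoms by $\tbot$ gives a model.

For the pre-model, take the domain $\{r,m_0,m_1\}$ and interpret $Q$
arbitrarily. For every $v$ in the domain, put
\[
\hat\varepsilon(m_0,v)=\mathbf0,\qquad
\hat\varepsilon(m_1,v)=\mathbf1,\qquad
\hat\varepsilon(r,m_0)=\hat\varepsilon(r,m_1)=\mathbf0,\qquad
\hat\varepsilon(r,r)=p,
\]
where the candidate $p$ is still to be chosen. By (\ref{eq:dist}), the
intersection over $\zeta$ of the values of
$\zeta\eps\xi\vee\neg\,\zeta\eps r$ is $\mathbf0\tor\tneg\mathbf1$. So the
universal subproposition denotes a candidate $E$ that depends neither on
$\xi$ nor on $p$. The union over $v$ of the candidates
$E\tand\tneg\hat\varepsilon(r,v)$ is $E\tand\tneg\mathbf0$. Thus the
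denotation of the right-hand side of the rule does not depend on $p$.
Choosing $p$ to be this denotation gives a pre-model.

Next we reason classically modulo $R_2$, under the hypothesis $Q$. If
$r\eps r$, we obtain $\xi$ such that $\neg\,r\eps\xi$ and, by taking
$\zeta=r$, such that $r\eps\xi\vee\neg\,r\eps r$. This is contradictory, so
$\neg\,r\eps r$. Excluded middle gives
$\forall\zeta\,(\zeta\eps r\vee\neg\,\zeta\eps r)$. The right-hand side of
the rule now follows with the witness $r$, so $r\eps r$ holds. Hence the
sequent $Q\vdash$ is provable.

Finally, $Q$ is congruent only to itself. In a cut-free proof of
$Q\vdash$, only weakening and contraction could occur, and every sequent
would consist of copies of $Q$ on the left. No such sequent is an axiom.
So cut elimination fails, and $R_2$ is not super-consistent by
Theorem~\ref{thm:main}. \qed
\end{proof}

If the conjunct $Q$ is erased, the same proof gives a system that has a
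pre-model and is classically inconsistent.

\section{Conclusion}

Super-consistency implies more than was shown in \cite{AH}: every
reduction sequence of every classical proof terminates. It is also more
than termination requires, both in natural deduction
(Theorem~\ref{thm:russell}) and in the classical sequent calculus
(Theorem~\ref{thm:chain}). This settles the problem stated in \cite{Conv}.
The exact condition for classical termination is obtained by passing from
algebras to frames and allowing elementary extensions.
Theorem~\ref{thm:russell} also shows that a pre-model does not entail
super-consistency, and that pseudo-Heyting algebras cannot be replaced by
Heyting algebras, even for systems that normalize intuitionistically.

Our criterion is exact for strong normalization, and only sufficient for
the admissibility of cut. This is unavoidable for criteria that ask for
the existence of models. Indeed, a model of $P\rew P\limp P$ becomes a
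model of $P\rew P\limp Q$ when $Q$ is interpreted like $P$, and only the
first of these systems admits cut.

Two questions remain. A model in a frame may choose a different solution
of (M2) for each congruence class of propositions, whereas the operations
of an algebra make this choice once and for all. We do not know whether
classical strong normalization is equivalent to the existence of a model
in a single pseudo-Heyting algebra. Moreover, our construction of models
uses both excluded middle, in (E3), and the non-confluence of classical
reduction, in (E1). An analogous criterion for full intuitionistic natural
deduction would need a different argument.

\end{document}
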